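\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lv}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
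\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Equivalence of blocks for the orthosymplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each block of the BGG category $\OO$ of $\osp(2m+1|2n)$ is
equivalent, as a highest weight category, to an integral block for a direct sum
of general linear and orthosymplectic Lie superalgebras. For $\osp(2m|2n)$ the
same holds once one summand is allowed to have half-integer weights, and we show
that this exception cannot be removed. The irreducible characters are thereby
determined for all complex highest weights. We also prove that the integer weight
parts of $\OO$ for $\osp(2m+1|2n)$ and $\osp(2n+1|2m)$ are equivalent.
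\end{abstract}

\maketitle

\section{Introduction}

The irreducible characters in category $\OO$ of an orthosymplectic Lie
superalgebra were computed by Bao and Wang \cite{BW} and by Bao \cite{Bao} for
highest weights whose coordinates lie all in $\Z$ or all in $\hf+\Z$. One would
like to reduce an arbitrary block to these cases. For semisimple Lie algebras
such a reduction is a theorem of Soergel \cite{So}, and strongly typical blocks
are reduced to Lie algebras by Gorelik \cite{Go}. For $\gl(m|n)$, Cheng,
Mazorchuk and Wang \cite{CMW} showed that every block is equivalent to an
integral block for a sum of general linear Lie superalgebras, where the
characters are known by \cite{CLW,BLW}.

The method of \cite{CMW} moves the integral roots into a Levi subalgebra by
twisting functors and odd reflections, and then applies parabolic induction. It
has since been used for $\mathfrak q(n)$ by Chen \cite{Ch} (see also \cite{BD}),
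and for some of the non-integral blocks of $D(2|1;\zeta)$ and $G(3)$ by Chen,
Cheng and Luo \cite{CCL1,CCL2}. As already observed in \cite{CMW}, it cannot
treat all weights outside type $A$. In the orthosymplectic case it stops at
weights having both integer and half-integer coordinates, whose integral roots
in general do not come from a Levi subalgebra. To our knowledge, neither a
reduction nor a character formula was available for such weights in general rank.

In this paper we complete the reduction for all orthosymplectic Lie
superalgebras, all Borel subalgebras and all weights (Theorem~\ref{thm:main}).
Sort the coordinates of a $\rho$-shifted highest weight into integers,
half-integers and the rest. Its block is then equivalent to a block of
\begin{align*}
\osp(2n_0|2m_0)\oplus\osp(2m_1+1|2n_1)\oplus\textstyle\bigoplus_{j\ge2}\gl(m_j|n_j)
 &\qquad\text{for }\g=\osp(2m+1|2n),\\
\osp(2m_0|2n_0)\oplus\osp(2m_1|2n_1)\oplus\textstyle\bigoplus_{j\ge2}\gl(m_j|n_j)
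 &\qquad\text{for }\g=\osp(2m|2n),
\end{align*}
where $\sum m_j=m$ and $\sum n_j=n$. In the first line the orthogonal and
symplectic parts of the first summand have been exchanged, and the resulting
block is integral. In the second line the second summand carries half-integer
weights. This is unavoidable: if $m,n\ge1$ and $\max(m,n)\ge3$, then
$\osp(2m|2n)$ has a block which is not equivalent to any integral block of any
direct sum of basic Lie superalgebras (Theorem~\ref{thm:no}). So the literal
extension of the theorem of \cite{CMW} is true for $\osp(2m+1|2n)$ and false for
$\osp(2m|2n)$. What holds in both cases is that a block is determined by its
integral roots (Corollary~\ref{cor:soergel}). This includes an equivalence
between $\osp(2m+1|2n)$ and $\osp(2n+1|2m)$, a counterpart in category $\OO$ of
the correspondences found in \cite{RS,MW}.

The proof runs as follows. We deform the highest weight and obtain projective
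generators by tensoring Verma modules with powers of the natural module. Over the
generic point these modules are semisimple, and homomorphisms between them are
matrices indexed by lattice paths. It suffices to show that the matrices which
are regular for two given superalgebras differ by a diagonal rescaling. We write
such a rescaling down and test it at each prime of height one. At such a prime
only one root is integral, up to sign, and the method of \cite{CMW} reduces the
test to rank one.

Comparing translated Verma modules in codimension one is an idea of Andersen,
Jantzen and Soergel \cite{AJS}; see Fiebig \cite{Fi} for localization in
codimension one for Kac--Moody algebras. The scalars in Lemma~\ref{lem:twist} are
versions of the dynamical Weyl group operators of \cite{EV}, and
Lemma~\ref{lem:whit} uses a rank one Whittaker functor, as in \cite{Bac}. Our
rescalings are modelled on those relating Hecke algebras to quiver Hecke algebras
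\cite{BK}; for the affine Brauer category compare \cite{BSW}. We prove no
reduction theorem for the exceptional Lie superalgebras.

Section~\ref{sec:def} contains the deformation arguments and the rank one
calculations. In Section~\ref{sec:osp} we construct the equivalences and the
counterexample. Our general references are \cite{Hu} for category $\OO$ and
\cite{CW,Mu} for Lie superalgebras.

\section{Equivalence of blocks via deformation}\label{sec:def}

\subsection{The setup}\label{sec:setup}

Let $A$ be $\{\pm1,\dots,\pm r\}$ or $\{0,\pm1,\dots,\pm r\}$. Let $V$ be a
superspace with basis $v_a$, $a\in A$, where $v_a$ has parity $|a|=|{-a}|$, and
put $p_a=(-1)^{|a|}$. Let $\h^*$ have basis $\ep_1,\dots,\ep_r$ with
$(\ep_i,\ep_j)=p_i\delta_{ij}$, and put $\ep_{-i}=-\ep_i$ and $\ep_0=0$. Choose
$\eta=\pm1$, with $\eta=p_0$ if $0\in A$, and a non-degenerate form on $V$ with
\[
\langle v_a,v_b\rangle=0\ \text{ for }a+b\ne0,\qquad
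\langle v_{-a},v_a\rangle=\eta p_a\langle v_a,v_{-a}\rangle .
\]
We write $\osp^\eta(A)$ for the Lie superalgebra preserving this form. If
$\dim V=(M|N)$, then $\osp^+(A)\cong\osp(M|N)$ and $\osp^-(A)\cong\osp(N|M)$. The
vector $v_a$ has weight $\ep_a$. The roots are the $\ep_a-\ep_b$ with $a\ne\pm b$,
of parity $|a|+|b|$, and the $2\ep_a$ with $p_a=-\eta$. If
$A=\Gamma\sqcup-\Gamma$, then $\h$ and the roots $\ep_a-\ep_b$ with
$a,b\in\Gamma$ give a general linear subalgebra $\gl(\Gamma)$.

We call $\g$ \emph{classical} if it is a direct sum of superalgebras of these two
kinds, taken over a partition of $A$ into subsets stable under negation. Then
$V$, with the orthogonal sum of the forms, is a self-dual $\g$-module. Throughout
this section $\g$ is classical.

An \emph{ordering} is a total order $\prec$ on $A$ which is reversed by negation.
It defines a Borel subalgebra, whose roots are those of the form $\ep_a-\ep_b$
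with $a\prec b$. All Borel subalgebras containing $\h$ arise in this way. We call
$a$ \emph{positive} if $a\prec-a$, and \emph{negative} if $-a\prec a$. Given $\g$
and $\prec$, we always rescale the basis of $V$ so that
\begin{equation}\label{eq:adapted}
\langle v_a,v_{-a}\rangle=1\qquad\text{for }a\preceq-a.
\end{equation}
For distinct positive $a,b$, the root vectors for $\ep_a-\ep_b$ then act on $V$
by matrices which do not depend on $\eta$.

All highest weights are $\rho$-shifted: the Verma module $\Delta(\mu)$ and its
simple quotient $L(\mu)$ have highest weight $\mu-\rho$, and we call $\mu$ their
\emph{label}. Fix $\la=\sum\la_i\ep_i\in\h^*$ and put $\La=\la+\sum\Z\ep_i$. Let
$\OO_\La(\g)$ be the summand of $\OO$ whose simple objects have labels in $\La$.
Every block is a summand of some $\OO_\La(\g)$. A block is \emph{integral} if the
weights of its modules are integral for $\g_{\bar0}$. Since parity can be
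recovered from weights, we do not equip modules in $\OO$ with a $\Z_2$-grading.

By a \emph{standard equivalence} $\OO_\La(\g)\to\OO_\La(\g')$ we mean a
$\C$-linear equivalence which takes each Verma module to the Verma module with
the same label. It preserves the labels of simple modules, and it restricts to
equivalences of blocks as highest weight categories. For a direct sum of two
superalgebras, the outer tensor products $P_1\boxtimes P_2$ of projective modules
are projective generators, and
$\Hom(P_1\boxtimes P_2,N_1\boxtimes N_2)=\Hom(P_1,N_1)\otimes\Hom(P_2,N_2)$.
Hence standard equivalences for the summands give one for the sum.

\subsection{Deformation and linkage}

Let $R$ be the local ring of $\h^*$ at $0$, let $K$ be its fraction field, and
let $\tau\in\h^*\otimes R$ be the tautological weight. The letter $S$ denotes a
localization of $R$ at a prime ideal, and $\Bbbk$ its residue field. For
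$\mu\in\La$ let $\Delta_S(\mu)$ be the Verma module over $S$ of highest weight
$\mu+\tau-\rho$, with highest weight vector $v^\mu$. We call a weight module over
$S$ \emph{flagged} if it has a finite filtration by such modules. Its weight
spaces are free of finite rank. We omit $\tau$ when naming weights.

Let $\beta$ be a root such that $\beta/2$ is not a root. We call $\beta$
\emph{$S$-integral} if
\begin{equation}\label{eq:KK}
2(\mu+\tau,\beta)=n(\beta,\beta)\quad\text{in }\Bbbk
\end{equation}
for some $\mu\in\La$ and $n\in\Z$, where $n$ must be odd if $\beta$ is odd, and
$n=1$ if $\beta$ is isotropic. \emph{Linkage} is the equivalence relation on
$\La$ generated by $\mu\sim\mu-n\beta$ for all such $\mu,n,\beta$. We use the
following consequence of the Shapovalov determinant and the Jantzen sum formula
\cite[Chapter~10]{Mu}: the labels of the composition factors of
$\Delta_\Bbbk(\mu)$ are linked to $\mu$. Thus category $\OO$ over $\Bbbk$
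decomposes according to linkage classes.

The same is true for flagged modules over $S$. Indeed,
$\Ext^1(\Delta_S(\mu),\Delta_S(\nu))$ is a weight space of
$H^1(\mathfrak n,\Delta_S(\nu))$. It is computed by a complex of finite free
$S$-modules, so it vanishes whenever the corresponding group over $\Bbbk$ does.
Over $K$ there are no integral roots, and flagged modules are direct sums of
simple Verma modules.

The $R$-integral roots are simply called \emph{integral}. They are those roots of
$\g$ which occur in the following list:
\begin{equation}\label{eq:integral}
\begin{array}{llll}
\ep_a-\ep_b\ (a,b\ne0,\ a\ne\pm b)&\text{if }(\la,\ep_a-\ep_b)\in\Z;\qquad&
2\ep_a\ (\ep_a\text{ not a root})&\text{if }(\la,\ep_a)\in\Z;\\[2pt]
\ep_a\ (\text{even})&\text{if }(\la,\ep_a)\in\hf\Z;&
\ep_a\ (\text{odd})&\text{if }(\la,\ep_a)\in\hf+\Z.
\end{array}
\end{equation}
Let $S=R_{\mathfrak p}$ with $\mathfrak p$ of height one. If $\mathfrak p$ is
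generated by $(\tau,\beta)$ for an integral root $\beta$, then the $S$-integral
roots are $\pm\beta$. Otherwise there are none.

\subsection{A criterion for equivalence}

Let $E=V\otimes-$, with $X(v\otimes m)=Xv\otimes m+(-1)^{|X||v|}v\otimes Xm$. This
functor is exact and self-adjoint, and it preserves flagged modules. An
\emph{arrow} is a pair $(\mu,a)\in\La\times A$, regarded as a step from $\mu$ to
$\mu+\ep_a$ in \emph{direction} $a$. We use the following functions of an arrow
$(\mu,a)$:
\[
z_c=(\mu+\tau,\ep_c)\quad(c\in A),\qquad y=z_a+\hf(\ep_a,\ep_a).
\]
The function $y$ is half the change of the Casimir eigenvalue along the arrow. It
changes sign when the arrow is reversed, and it vanishes in direction $0$.

We have $E\Delta_K(\mu)=\bigoplus_a\Delta_K(\mu+\ep_a)$. As $\Delta_K(\mu)$ is
simple, the summand indexed by $a$ has a unique highest weight vector of the form
\[
\varphi(\mu,a)=v_a\otimes v^\mu+\textstyle\sum_{c\prec a}v_c\otimes m_c .
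\]
Iterating, we identify $E^d\Delta_K(\mu)$ with a sum of Verma modules indexed by
the paths of $d$ arrows starting at $\mu$. A homomorphism
$E^d\Delta_K(\mu)\to E^{d'}\Delta_K(\mu')$ becomes a matrix over $K$, with one
entry for each pair of paths having the same endpoint. This space of matrices
does not depend on $\g$ or $\prec$. Let $\PP_S(\g,\prec)$ be the family of its
$S$-submodules
\[
\Hom\big(E^d\Delta_S(\mu),E^{d'}\Delta_S(\mu')\big),\qquad
\mu,\mu'\in\La,\quad d,d'\ge0 .
\]
Since $R$ is factorial and weight spaces are free,
\begin{equation}\label{eq:cap}
\PP_R(\g,\prec)=\bigcap_{\operatorname{ht}\mathfrak p=1}\PP_{R_{\mathfrak p}}(\g,\prec).
\end{equation}

A \emph{gauge} is a function $q$ from arrows to $K^\times$. Multiplying its values
along paths gives diagonal matrices, and $q\cdot\PP$ denotes the conjugate
$q\PP q^{-1}$. For $s\colon\La\to R^\times$ put
$\partial s(\mu,a)=s(\mu+\ep_a)/s(\mu)$. A gauge is \emph{trivial} if it is a
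complex multiple of some $\partial s$, and we write $q\equiv q'$ if $q/q'$ is
trivial. A trivial gauge multiplies each space of matrices by a unit of $R$, so
it preserves $\PP_S(\g,\prec)$. The following gauges are trivial:
\begin{enumerate}
\item[(T1)] complex functions $q(a)$ of the direction such that $q(a)q(-a)$ is
independent of $a\in A$;
\item[(T2)] $R^\times$-valued gauges which equal $1$ outside two directions
$\pm b\ne0$, depend on $\mu$ only through $(\mu,\ep_b)$, and satisfy
$q(\mu,b)\,q(\mu+\ep_b,-b)=1$.
\end{enumerate}
By (T1), $\PP_S(\g,\prec)$ is independent of the basis satisfying
\eqref{eq:adapted}.

When we compare two classical superalgebras $\g$ and $\g'$, they share $A$,
$\La$ and the signs $p_a$ for $a\ne0$.

\begin{proposition}\label{prop:crit}
Suppose that $(\g,\prec)$ and $(\g',\prec')$ have the same positive integral roots
up to positive scalars, and that $\PP_R(\g,\prec)=q\cdot\PP_R(\g',\prec')$ for a
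gauge $q$. Then there is a standard equivalence $\OO_\La(\g)\to\OO_\La(\g')$.
\end{proposition}

\begin{proof}
Let $\La^+$ consist of the $\mu\in\La$ with $(\mu,\beta)\neq0$ for all isotropic
integral roots $\beta$, and $(\mu,\beta)/(\beta,\beta)>0$ for all other positive
integral roots. This set is the same for $\g$ and $\g'$. The linkage class of
$\mu\in\La^+$ is its orbit under the reflections in non-isotropic integral roots,
and $\mu$ is maximal in it. Hence $\Hom(\Delta(\mu),N)$ is the $(\mu-\rho)$-weight
space of the summand of $N$ belonging to this class. This holds for
$N\in\OO_\La(\g)$, and likewise for flagged $N$ over $R$. By adjunction,
$E^d\Delta(\mu)$ is projective, and for flagged $N$ we have
\begin{equation}\label{eq:special}
\Hom(E^d\Delta_R(\mu),N)\otimes_R\C=\Hom(E^d\Delta(\mu),N\otimes_R\C).
\end{equation}

These projective modules generate $\OO_\La(\g)$. To see this, let $\nu\in\La$ and
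choose a $\g_{\bar0}$-dominant $\xi_0\in\sum\Z\ep_i$ far from all root
hyperplanes. The simple $\g_{\bar0}$-module $F_0$ of highest weight $\xi_0$ occurs
in some $V^{\otimes d}$, hence in a $\g$-composition factor $F$ of
$V^{\otimes d}$. As $F$ is a quotient of $\bigwedge\g_{\bar1}\otimes F_0$, its
highest weight $\xi$ is at bounded distance from $\xi_0$. So
$\mu=\nu+\xi\in\La^+$. Now $L(\mu)$ is a composition factor of $E^dL(\nu)$, and
therefore $\Hom(E^d\Delta(\mu),L(\nu))\ne0$.

Thus $\OO_\La(\g)$ is equivalent to the category of finitely presented modules
over the full subcategory on the $E^d\Delta(\mu)$ with $\mu\in\La^+$, and the same
holds for $\g'$. By \eqref{eq:special}, conjugation by $q$ identifies these two
subcategories, and it identifies the modules $\Hom(-,\Delta(\nu))$ over them.
\end{proof}

\subsection{Parabolic induction}

This subsection and the next one give deformed versions of the reduction steps of
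\cite{CMW} which keep track of the functor $E$. For a Levi subalgebra we use the
same basis of $V$ as for $\g$.

\begin{lemma}\label{lem:levi}
Let $\lv$ be the Levi subalgebra attached to a set of simple roots. If every
$S$-integral root of $\g$ is a root of $\lv$, then
$\PP_S(\g,\prec)=\PP_S(\lv,\prec)$.
\end{lemma}

\begin{proof}
Write $\g=\uu^-\oplus\lv\oplus\uu$. The difference of the Weyl vectors of $\g$
and $\lv$ is a character of $\lv$, and we suppress the twist by it. By linkage, a
flagged module is a direct sum of flagged modules $M$, each having labels in a
single coset of the root lattice of $\lv$. For such an $M$, let $N$ be the sum of
the weight spaces in the coset of its highest weights. Induction on the flag
shows that $N$ is a flagged $\lv$-module and that $M=\Ind_{\lv+\uu}^\g N$. We have
$M^\uu=N$, also after base change to $K$ or $\Bbbk$, since any further invariant
would produce a singular vector violating linkage.

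Consequently $M\mapsto M^\uu\cong M/\uu^-M$ is fully faithful on flagged modules
and commutes with these base changes. Consider the natural map
\[
(EM)^\uu\longrightarrow V\otimes(M/\uu^-M)\cong E(M^\uu).
\]
It is injective over $\Bbbk$: if $\sum v_a\otimes m_a$ is $\uu$-invariant and $a$
is the last index with $m_a\ne0$, then $m_a$ is $\uu$-invariant. The two sides
have free weight spaces of equal ranks, so the map is an isomorphism. It sends
$\varphi(\mu,a)$ to the corresponding vector for $\lv$.
\end{proof}

\subsection{Twisting functors and odd reflections}\label{sec:twist}

Let $\alpha$ be a simple root and $\lv$ the corresponding Levi subalgebra, with
root vectors $e,f$ of weights $\alpha,-\alpha$. In the cases which we need, the
indecomposable $\lv$-summands of $V$ are spanned by intervals of $A$ of length at
most three. We call these intervals, and the summands, \emph{strings}.

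Let $U$ be a string with basis $u_j=f^ju_0$, and let $v$ be the highest weight
vector of a Verma module of $\lv$ over $K$. Normalize $h=[e,f]$ by $hu_0=2u_0$ for
the three-dimensional module of $\so(3)$, and by $hu_0=u_0$ for the other strings
of length at least two. Let $hv=\ell v$. If $f$ is odd, assume for now that $u_0$
is even. The singular vectors in the tensor product are
$\varphi_0=u_0\otimes v$ and
\begin{equation}\label{eq:sing}
\begin{array}{ll}
\dim U=2:&\varphi_1=u_1\otimes v-\frac1\ell u_0\otimes fv;\\[4pt]
\so(3):&\varphi_1=u_1\otimes v-\frac2\ell u_0\otimes fv,\quad
\varphi_2=u_2\otimes v-\frac2\ell u_1\otimes fv+\frac2{\ell(\ell-1)}u_0\otimes f^2v;\\[4pt]
\osp(1|2):&\varphi_1=u_1\otimes v-\frac1\ell u_0\otimes fv,\quad
\varphi_2=u_2\otimes v-\frac1\ell u_1\otimes fv-\frac1\ell u_0\otimes f^2v.
\end{array}
\end{equation}
If $f$ and $u_0$ are both odd, we reverse the parity of $U$ by the isomorphism
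\begin{equation}\label{eq:parity}
u\otimes m\longmapsto u\otimes\sigma m,
\end{equation}
where $\sigma$ acts on weight spaces by signs which alternate in the direction of
$\alpha$.

Orderings are the chambers of the reflection arrangement of type $B_r$. Adjacent
orderings $\prec,\prec'$ differ by one of two \emph{moves}. A \emph{swap}
interchanges two consecutive positive elements $b\prec a$, and also $-a$ and $-b$;
its \emph{wall} is $\ep_b-\ep_a$. A \emph{flip} interchanges the last positive
element $b$ with $-b$; its wall is $\ep_b$. In connection with a flip we write
\[
x=p_bz_b
\]
for the coefficient of $\ep_b$ in $\mu+\tau$. The \emph{type} of $b$ is $\so(2)$,
$\spp(2)$, $\so(3)$ or $\osp(1|2)$, according to the roots proportional to
$\ep_b$. In the last three cases $\ell$ equals $x-1$, $2x-1$ and $x-\hf$,
respectively.

\begin{lemma}\label{lem:twist}
Suppose that the wall of a move is not proportional to an $S$-integral root. Then
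$\PP_S(\g,\prec')=t\cdot\PP_S(\g,\prec)$, where the gauge $t$ equals $1$ with the
following exceptions.
\begin{enumerate}[\rm(a)]
\item For a swap whose wall $\alpha=\ep_b-\ep_a$ is a root of $\g$,
\[
t(\mu,c)=\Big(\frac{(\mu+\tau,\alpha)}{(\mu+\tau+\ep_c,\alpha)}\Big)^{p_ap_b}
\qquad\text{for }c\in\{a,-b\}.
\]
\item For a flip, with $\eta$ the sign of the form on the summand containing $b$,
\begin{align*}
t(\mu,b)&=\eta p_b,\\
t(\mu,0)&=(2x+1)/(2x-1)&&\text{in types $\so(3)$ and $\osp(1|2)$},\\
t(\mu,-b)&=x/(x-1)&&\text{in types $\so(3)$ and $\spp(2)$}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The factor $\eta p_b$ is the rescaling of $v_b$ required by \eqref{eq:adapted}.
Apart from this there is nothing to prove unless the wall is proportional to a
simple root $\alpha$. We construct a functor $T$ which commutes with $E$, is fully
faithful on flagged modules, and sends $\Delta_S(\mu)$ to the Verma module
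$\Delta'_S(\mu)$ for $\prec'$.

If $\alpha$ is isotropic, take $T$ to be the identity. Since $(\mu+\tau,\alpha)$ is
a unit, we have $\Delta_S(\mu)=\Delta'_S(\mu)$, with highest weight vector
$fv^\mu$.

Otherwise take $TM=M[f^{-1}]/M$, which is the twisting functor of \cite{Ar,CM}
without the final twist by an automorphism. Here we localize at the ad-nilpotent
even root vector $f$ or $f^2$. If $m\ne0$ is a weight vector with $fm=0$, then
non-integrality shows that $fe^jm$ is a unit multiple of $e^{j-1}m$ for all
$j\ge1$. So $f$ is injective on every weight module on which $e$ is locally
nilpotent. It follows that $T$ is exact on $S$-subquotients of $N\otimes_SK$, for
flagged $N$. It kills no nonzero subquotient, because $f$ cannot be surjective
when the weights are bounded above. The same rank one calculation shows that
$e^jf^{-1}v^\mu$ is a unit multiple of $f^{-j-1}v^\mu$. Localization commutes with
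$E$ and with parabolic induction from $\lv$, since the root vector is nilpotent
on $V$ and locally ad-nilpotent on $U(\uu^-)$. Therefore $TE\cong ET$ and
$T\Delta_S(\mu)=\Delta'_S(\mu)$, with highest weight vector $f^{-1}v^\mu$. In
particular $T$ is fully faithful over $K$. A homomorphism
$M\otimes_SK\to N\otimes_SK$ maps $M$ into $N$ if and only if the induced map
$M\to(N\otimes_SK)/N$ is zero. An exact faithful functor detects this, so $T$ is
fully faithful on flagged modules.

In both cases $T$ multiplies the embedding given by $\varphi(\mu,c)$ by a scalar.
This scalar is the coefficient of $v_c\otimes f^{\pm1}v^\mu$ in
$f^{\pm1}\varphi(\mu,c)$, with exponent $+1$ in the isotropic case. It can be
computed modulo $\uu^-$, that is, from \eqref{eq:sing}. Write $f=f_U+f_M$ on a
tensor product. In the non-isotropic cases
\[
f^{-1}=f_M^{-1}-f_M^{-2}f_U+f_M^{-3}f_U^2\ \ (f\text{ even}),\qquad
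f^{-1}=f_M^{-1}+f_M^{-2}f_U-f_M^{-3}f_U^2\ \ (f\text{ odd}).
\]
The scalars for $\varphi_0,\varphi_1,\dots$ are therefore
\[
\begin{array}{llll}
\mathfrak{sl}(2),\ \dim U=2:&1,\ \frac{\ell+1}\ell;\qquad&
\so(3):&1,\ \frac{\ell+2}\ell,\ \frac{\ell+1}{\ell-1};\\[4pt]
\gl(1|1):&1,\ -\frac{\ell+1}\ell;&\osp(1|2):&1,\ -\frac{\ell+1}\ell,\ 1,
\end{array}
\]
and the scalar is $1$ for a string of length one. If $f$ and $u_0$ are both odd,
all of them change sign, by \eqref{eq:parity}. These are the stated values,
except for a factor $p_c$ in each direction $c$ when $f$ is odd. That factor is
trivial by (T1).
\end{proof}

\subsection{Levi subalgebras of rank one}

Let $\lv$ be the Levi subalgebra of a simple root $\beta$ proportional to the wall
of a move. We drop $\prec$ from the notation. For a flagged $\lv$-module $M$, a
function $q$ on arrows defines an endomorphism of $EM\otimes_SK$, acting by
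$q(\mu,a)$ on the summand $\Delta_K(\mu+\ep_a)$ of each $E\Delta_K(\mu)$. We call a
gauge \emph{central} if this is always an automorphism of $EM$. A central gauge
acts by automorphisms on all $E^d\Delta_S(\mu)$, so it preserves $\PP_S(\lv)$.

\begin{lemma}\label{lem:central}
A gauge is central if, on the directions of each string $U$, it is a product of
$S^\times$-valued functions of the following kinds and their inverses:
\begin{enumerate}[\rm(i)]
\item a polynomial in $y$ whose coefficients are $S$-valued functions of $\mu$,
constant on lines parallel to $\beta$;
\item if $U$ has length one, a product
$\prod_{c\in U'\setminus\{0\}}(y-z_c+\hf)^{p_c}$ of units, where $U'$ is a string.
\end{enumerate}
\end{lemma}

\begin{proof}
An endomorphism of a finite free $S$-module with unit eigenvalues is invertible.
So it is enough to show that each function preserves $U\otimes M$. For (i) this
holds because $M$ splits according to lines parallel to $\beta$, and $2y$ is the
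difference of the Casimir operators of $U\otimes M$ and $M$.

In (ii) the function $y$ is constant on these lines, and we may assume that $U'$
has length at least two. Let $U'\setminus\{0\}=\{c,c'\}$, so that $z_c-z_{c'}$ is
a multiple of $(\mu+\tau,\beta)$. If $\beta$ is not isotropic, then $p_c=p_{c'}$,
and the product or its inverse is a polynomial in $y$, $z_c+z_{c'}$ and
$(\mu+\tau,\beta)^2$. The second of these is constant on our lines, and the third
is given by the Casimir operator of the simple ideal of $\lv$. If $\beta$ is
isotropic, then $p_c=-p_{c'}$, and the product has the form
$1+(\mu+\tau,\beta)s(\mu)$ with $s(\mu)\in S$. Scale $e$ so that $[e,f]$ acts on
$\Delta_S(\mu)$ by $(\mu+\tau,\beta)$. Then the product acts on the weight space
$M_{\nu-\rho}$ as $1+s(\nu)ef+s(\nu+\beta)fe$.
\end{proof}

Now let $b$ be the last positive element and let $\beta$ be $\ep_b$ or $2\ep_b$.
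In type $\osp(1|2)$ assume that $(\la,\ep_b)\in\hf+\Z$. For $c\ne0$ put
$\sigma_c=(-1)^{(\mu-\la,\ep_c)}$. Define a gauge $\gamma$ by the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
\text{direction}&b&0&-b&c\ne0,\pm b\\\hline
\spp(2)&\frac1x&1&\frac{x-1}x&1\\
\so(3)&\frac1{x(2x+1)}&\frac2{2x+1}&-\frac{x-1}x&1\\
\osp(1|2)&\frac2{2x+1}\sigma_b^{|b|}&-\frac2{2x+1}\sigma_b^{|b|}&
-p_b\sigma_b^{|b|}&\sigma_b^{|c|}
\end{array}
\]

\begin{lemma}\label{lem:whit}
Let $0\in A$. If $(\la,\ep_b)\in\hf+\Z$, then $\gamma^{-1}\cdot\PP_S(\lv)$ is the
same for the types $\so(3)$ and $\osp(1|2)$. If $(\la,\ep_b)\in\Z$, it is the same
for the types $\so(3)$ and $\spp(2)$.
\end{lemma}

\begin{proof}
Let $U$ be the string containing $b$, and let $k+1$ be its length. Scale $f$ so
that the basis $(u_0,\dots,u_k)$ is $(v_b,v_{-b})$, $(v_b,v_0,-v_{-b})$ or
$(v_b,v_0,-p_bv_{-b})$ in the three respective types. The signs are forced by
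\eqref{eq:adapted} and the invariance of the form.

Put $\Wh M=M/(f-1)M$. Flagged modules are free over $S[f]$, so $\Wh$ is exact on
them, and $\Wh E^d\Delta_S(\mu)$ is a lattice in the $K$-vector space spanned by
paths. A homomorphism $M\otimes_SK\to N\otimes_SK$ maps $M$ into $N$ if and only
if it maps $\Wh M$ into $\Wh N$. Indeed, $f$ is injective on $(N\otimes_SK)/N$, so
the image of $f-1$ there contains no nonzero weight vector. Thus these lattices
determine $\PP_S(\lv)$, and we compute them by induction on $d$.

For a string $\{c\}$, the map $m\mapsto v_c\otimes m$ identifies $\Wh M$ with
$\Wh(v_c\otimes M)$. For $U$, the map $m\mapsto u_k\otimes m$ induces
$\iota\colon\Wh M\to\Wh(U\otimes M)$. In both maps, $m$ has to be replaced by
$\sigma m$ when $f$ and the first tensor factor are odd; we take
$\sigma v^\mu=\sigma_bv^\mu$. From \eqref{eq:sing} we get, in the three types,
\begin{align*}
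u_1\otimes v&=\tfrac1xf\varphi_0+\tfrac{x-1}x\varphi_1,\\
u_2\otimes v&=\tfrac1{x(2x+1)}f^2\varphi_0+\tfrac2{2x+1}f\varphi_1+\tfrac{x-1}x\varphi_2,\\
u_2\otimes v&=\tfrac2{2x+1}f^2\varphi_0-\tfrac2{2x+1}f\varphi_1+\varphi_2.
\end{align*}
So each of our maps sends a path to the sum of its extensions by one arrow of the
string, weighted by $\gamma$.

We claim that $(w_j)\mapsto\sum_{j=0}^ky^j\iota(w_j)$ is an isomorphism
$(\Wh M)^{k+1}\to\Wh(U\otimes M)$. By exactness we may take $M=\Delta_S(\mu)$. The
target then has the basis $u_{k-j}\otimes f^jv$. With respect to it, the vectors
$f^{k-j}\varphi_j$ have determinant
\[
\pm\frac x{x-1},\qquad\pm\frac{x(2x+1)}{(x-1)(2x-1)},\qquad\pm\frac{2x+1}{2x-1}
\]
in the three types. To get the determinant of our map, multiply by the values of
$\gamma$ on $U$ and by the Vandermonde determinant of the values of $y$. The
latter values are $p_b(\hf\pm x)$ in the directions $\pm b$, and $0$ in direction
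$0$. The result is a nonzero constant in the first two types and a nonzero
multiple of $x$ in the third. In each case it is a unit, which proves the claim.

Let $L_d=\gamma^{-1}\Wh E^d\Delta_S(\mu)$. We have shown that $L_{d+1}$ is the
direct sum of one copy of $L_d$ for each string of length one and of the
$S[y]$-span of the diagonal copy of $L_d$ in the directions of $U$. This recursion
depends only on the set $U$, which gives the first assertion. If
$(\la,\ep_b)\in\Z$, then $y$ is a unit in the directions $\pm b$, so the
projection to direction $0$ is a polynomial in $y$ over $S$. The recursions for
$U=\{b,0,-b\}$ and $U=\{b,-b\}$ then coincide.
\end{proof}

\section{Equivalence of blocks for orthosymplectic Lie superalgebras}\label{sec:osp}

\subsection{Reduction to rank one}

Let $\g$ and $\g'$ be classical, with the same integral roots up to scalars.
Objects attached to $\g'$ are marked with a prime.

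\begin{lemma}\label{lem:glue}
Suppose that for every ordering we are given an $R^\times$-valued gauge $q_\prec$,
and that every move from $\prec$ to $\prec'$ satisfies the following conditions.
\begin{enumerate}[\rm(A)]
\item We have $q_{\prec'}/q_\prec\equiv t/t'$, where $t$ and $t'$ are given by the
formulas of Lemma~\ref{lem:twist}.
\item If the wall $\beta$ is proportional to an integral root, then
$\PP_S(\lv)=q_\prec\cdot\PP_S(\lv')$. Here $\lv,\lv'$ are the Levi subalgebras of
this wall, and $S$ is the localization of $R$ at the prime generated by
$(\tau,\beta)$.
\end{enumerate}
Then for every ordering there is a standard equivalence
$\OO_\La(\g)\to\OO_\La(\g')$.
\end{lemma}

\begin{proof}
By \eqref{eq:cap} and Proposition~\ref{prop:crit}, it suffices to prove
\begin{equation}\label{eq:goal}
\PP_S(\g,\prec)=q_\prec\cdot\PP_S(\g',\prec)
\end{equation}
for $S=R_{\mathfrak p}$ with $\mathfrak p$ of height one. If there are no
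$S$-integral roots, Lemma~\ref{lem:levi} with $\lv=\h$ shows that both sides
consist of all matrices with entries in $S$. Otherwise the $S$-integral roots are
proportional to a single $\beta$. By (A) and Lemma~\ref{lem:twist}, the validity
of \eqref{eq:goal} is unaffected by moves whose wall is not proportional to
$\beta$. Such moves connect all chambers on one side of $\beta^\perp$. So we may
assume that $\prec$ admits a move with wall proportional to $\beta$, and then
\eqref{eq:goal} follows from Lemma~\ref{lem:levi} and (B).
\end{proof}

\subsection{Separating integers from half-integers}

For $\g=\osp^\eta(A)$ put
\begin{equation}\label{eq:IJ}
I=\{a\ne0\mid(\la,\ep_a)\in\Z\},\qquad
J=\{a\mid(\la,\ep_a)\in\hf+\Z\}\cup(A\cap\{0\}).
\end{equation}
Put $\eta_I=-\eta$ if $0\in A$, and $\eta_I=\eta$ otherwise.

\begin{proposition}\label{prop:split}
Suppose that $A=I\cup J$, and let $\g'=\osp^{\eta_I}(I)\oplus\osp^\eta(J)$. Then
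for every ordering there is a standard equivalence $\OO_\La(\g)\to\OO_\La(\g')$.
\end{proposition}

\begin{proof}
We call $I$ and $J$ the two \emph{classes}. The type of an index $b$ is the same
for $\g$ and $\g'$ unless $0\in A$ and $b\in I$. In that case the pair of types is
$(\so(3),\spp(2))$ or $(\osp(1|2),\so(2))$. By \eqref{eq:integral}, the integral
roots agree up to scalars.

Let $B(a)$ be the set of nonzero $c\prec a$ which are not in the class of $a$. For
$a\preceq-a$ put $\kappa(a)=\kappa(-a)=(\sqrt{-1})^{\#B(a)}$. Put $Y(\mu,a)=1/y$ if
$0\in A$ and $a$ is a positive element of $I$, and $Y(\mu,a)=1$ otherwise. Define
\begin{equation}\label{eq:q1}
q_\prec(\mu,a)=\kappa(a)\,Y(\mu,a)\prod_{c\in B(a)}(y-z_c+\hf)^{p_c}.
\end{equation}
Each linear factor takes a value in $\hf+\Z$ at $\tau=0$, so $q_\prec$ has values
in $R^\times$. We verify the conditions of Lemma~\ref{lem:glue}.

\smallskip
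\emph{Condition} (A). We have $q_{\prec'}=q_\prec$ and $t=t'$ for a swap inside a
class, for a flip in $J$, and for a flip in $I$ when $0\notin A$. Two cases remain.

Consider a swap of $b\prec a$ lying in different classes. Its wall
$\alpha=\ep_b-\ep_a$ is not a root of $\g'$, so $t'=1$. Let $(c,c')$ be $(a,b)$ or
$(-b,-a)$, so that $\alpha=\ep_{c'}-\ep_c$. The swap removes $c'$ from $B(c)$ and
adds $c$ to $B(c')$. Let $u=(\mu+\tau,\alpha)$, and let $\bar u$ be the average of
$u$ over the two ends of an arrow. In direction $c$, the value of $u$ changes by
$-p_c$, and
\[
\bar u=z_{c'}-y,\qquad t=\Big(\frac{\bar u+\hf}{\bar u-\hf}\Big)^{p_{c'}}.
\]
In direction $c'$, the value of $u$ changes by $p_{c'}$, and $\bar u=y-z_c$. Hence,
leaving $\kappa$ aside, $q_{\prec'}/(q_\prec t)$ equals
\[
-(\bar u+\hf)^{-p_{c'}}\ \text{ in direction }c,\qquad
(\bar u+\hf)^{p_c}\ \text{ in direction }c',
\]
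and it equals $1$ in the directions other than $\pm a,\pm b$. Since
$u\in\hf+\Z+(\tau,\alpha)$, there is an $R^\times$-valued function $s$ of $u$ with
$s(u+1)/s(u)=(u+1)^{p_ap_b}$. The gauge just computed is $\partial s$ times a sign
$-1$ in the directions $a$ and $-b$. The change of $\kappa$ contributes
$-\sqrt{-1}$ in the directions $\pm a$ and $\sqrt{-1}$ in the directions $\pm b$.
The product of these constants is trivial by (T1).

Consider a flip at $b\in I$ when $0\in A$. It replaces $b$ by $-b$ in $B(0)$. In the
directions $(b,0,-b)$ we find
\[
\frac{q_{\prec'}}{q_\prec}=\Big(y,\ -\frac{2x+1}{2x-1},\ \frac1y\Big),\qquad
\frac t{t'}=\Big(-1,\ \frac{2x+1}{2x-1},\ 1\Big),
\]
and both are $1$ in the other directions. The quotient $(-y,-1,1/y)$ is trivial by
(T1) and (T2), because reversing an arrow changes the sign of $y$.

\smallskip
\emph{Condition} (B). Suppose first that the move is not a flip with types
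$(\so(3),\spp(2))$. By \eqref{eq:adapted}, we then have $\lv=\lv'$, with the same
action on $V$. The strings of length greater than one all lie in the same class.
The set $B(a)$, the constant $\kappa(a)$ and the exponent of $y$ in $Y$ are
constant along each string. Moreover $B(a)$ is a union of sets $U'\setminus\{0\}$,
where $U'$ runs over some strings of the other class. By Lemma~\ref{lem:central},
$q_\prec$ is central, as required.

In the remaining case, Lemma~\ref{lem:whit} gives
$\PP_S(\lv)=(\gamma/\gamma')\cdot\PP_S(\lv')$. Here $\gamma'/\gamma$ equals
$(2x+1,\ x+\hf,\ -1)$ in the directions $(b,0,-b)$, and $1$ elsewhere. We must show
that $q_\prec\gamma'/\gamma$ preserves $\PP_S(\lv')$. On the string $\{b,-b\}$ of
$\lv'$, the function $Y\gamma'/\gamma$ takes the constant values $2p_b$ and $-1$,
which a trivial gauge makes equal. The remaining factors there are of kind (i) in
Lemma~\ref{lem:central}. In direction $0$, the only factor which is not of kind
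(i) is
\[
(\hf-z_b)^{p_b}(x+\hf)=
\begin{cases}(\hf-z_b)(\hf-z_{-b})&\text{if }p_b=1,\\1&\text{if }p_b=-1,\end{cases}
\]
and it is of kind (ii) or constant. In every other direction $a$, the set $B(a)$
contains both or neither of $\pm b$. So $q_\prec\gamma'/\gamma$ is the product of
a trivial gauge and a central one.
\end{proof}

\subsection{Exchanging the orthogonal and symplectic parts}

\begin{proposition}\label{prop:dual}
Suppose that all $\la_i$ lie in $\hf+\Z$. Then for every ordering there is a
standard equivalence between $\OO_\La(\osp^+(A))$ and $\OO_\La(\osp^-(A))$. Here, if
$0\in A$, the vector $v_0$ is even for $\osp^+(A)$ and odd for $\osp^-(A)$.
\end{proposition}

In unshifted terms, the integer weight parts of $\OO$ for $\osp(2m+1|2n)$ and
$\osp(2n+1|2m)$ are equivalent, and so are the half-integer weight parts for
$\osp(2m|2n)$ and $\osp(2n|2m)$.

\begin{proof}
The integral roots agree by \eqref{eq:integral}. Name the two superalgebras $\g$
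and $\g'$ so that $b$ has type $\so(3)$ or $\spp(2)$ for $\g$ exactly when $p_b=1$.
For $\g'$ this happens exactly when $p_b=-1$. Let $\pi$ be the product of the
$\sigma_i$ over the odd indices $i\in\{1,\dots,r\}$, and define
\[
q_\prec(\mu,a)=\begin{cases}1&\text{if $a$ is positive},\\
\pi/\sqrt2&\text{if }a=0,\\y+\hf&\text{if $a$ is negative}.\end{cases}
\]
These are units of $R$, since $y\in\Z$ at $\tau=0$.

\smallskip
\emph{Condition} (A). For a swap, $q_{\prec'}=q_\prec$ and $t=t'$. For a flip, $t/t'$
equals $-1$ in direction $b$, and $(x/(x-1))^{p_b}=(y-\hf)/(y+\hf)$ in direction
$-b$. So the quotient of $q_{\prec'}/q_\prec$ by $t/t'$ equals $-(y+\hf)$ in
direction $b$, equals $1/(y-\hf)$ in direction $-b$, and is $1$ elsewhere. It is
trivial by (T2).

\smallskip
\emph{Condition} (B). For a swap we have $\lv=\lv'$, and the modules $V$ and $V'$
differ only in the parity of $v_0$. Multiplying $v_0\otimes M_{\nu-\rho}$ by
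$\pi(\nu)$ gives a natural isomorphism $V'\otimes M\to V\otimes M$. This accounts
for the factor $\pi$, and the rest of $q_\prec$ is central by
Lemma~\ref{lem:central}(i).

The wall of a flip is integral only if $0\in A$. Then the two types are $\so(3)$
and $\osp(1|2)$, in some order. By Lemma~\ref{lem:whit}, we must show that
$\gamma/(\gamma'q_\prec)$ preserves $\PP_S(\lv')$. Put $\pi'=\pi\sigma_b^{|b|}$,
which is constant on lines parallel to $\ep_b$. Let $s(\mu)=-1$ if
$\sigma_b=\pi'=-1$, and $s(\mu)=1$ otherwise. Then $\partial s$ equals $\pi'$ in the
directions $\pm b$, and $\sigma_b^{|c|}$ in the directions $c\ne0,\pm b$. In the
latter directions $\partial s\cdot\gamma/(\gamma'q_\prec)=1/q_\prec$, which is the
inverse of a polynomial in $y$. In the directions $(b,0,-b)$ this gauge equals
\[
\pi'\cdot\Big(\frac1{2x},\ -\sqrt2,\ -\frac1x\Big)\ \text{ if }p_b=1,\qquad
\pi'\cdot\Big(2x\sigma_b,\ -\sqrt2,\ -\frac{\sigma_b}{x-1}\Big)\ \text{ if }p_b=-1.
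\]
The product of its values on an arrow in direction $b$ and on the reversed arrow is
\[
-\frac1{2x(x+1)}=\frac2{1-4y^2}\ \text{ if }p_b=1,\qquad 2\ \text{ if }p_b=-1.
\]
Put $\psi(y)=-\sqrt2/(1+2y)$ in the first case and $\psi(y)=-\sqrt2$ in the second.
The product above is $\psi(y)\psi(-y)$, and $\psi(0)=-\sqrt2$. So on the string
$\{b,0,-b\}$ our gauge is $\pi'\psi(y)$ times a gauge of the form (T2). By
Lemma~\ref{lem:central}(i), it is the product of a central gauge and a trivial one.
\end{proof}

\subsection{The reduction theorem}

Now let $\g=\osp^\eta(A)$ and let $\la\in\h^*$ be arbitrary. Define $I$ and $J$ by
\eqref{eq:IJ}. Partition the remaining elements $a$ according to $(\la,\ep_a)$
modulo $\Z$. The parts come in opposite pairs $\pm\Gamma_1,\dots,\pm\Gamma_k$. Put
\[
\g_\la=\osp^{\eta_I}(I)\oplus\osp^\eta(J)\oplus\gl(\Gamma_1)\oplus\dots\oplus\gl(\Gamma_k).
\]
For $\eta=1$ these are the superalgebras displayed in the introduction.

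\begin{theorem}\label{thm:main}
For every $\la$ and every ordering there is a standard equivalence
$\OO_\La(\g)\to\OO_\La(\g_\la)$. In particular, the following hold.
\begin{enumerate}[\rm(a)]
\item Every block of $\OO$ for $\osp(2m+1|2n)$ is equivalent, as a highest weight
category, to an integral block for a direct sum of general linear Lie
superalgebras and at most two orthosymplectic ones.
\item The same is true for $\osp(2m|2n)$, except that the weights for one summand
$\osp(2m_1|2n_1)$ have all their coordinates in $\hf+\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\prec'$ be the ordering which lists the sets
$\Gamma_1,\dots,\Gamma_k,\ I\cup J,\ -\Gamma_k,\dots,-\Gamma_1$ in this order and
agrees with $\prec$ on each of them. It has the same positive integral roots as
$\prec$. So a shortest sequence of moves from $\prec$ to $\prec'$ crosses no wall
proportional to an integral root. For $\prec'$, the subalgebra
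$\lv=\osp^\eta(I\cup J)\oplus\bigoplus_j\gl(\Gamma_j)$ is a Levi subalgebra
containing all integral roots. Lemmas~\ref{lem:twist} and~\ref{lem:levi} with
$S=R$, followed by Proposition~\ref{prop:crit}, give a standard equivalence
$\OO_\La(\g)\to\OO_\La(\lv)$. Now apply Proposition~\ref{prop:split} to the first
summand of $\lv$.

The Weyl vector of $\osp(M|2n)$ has coordinates in $\Z$ for even $M$, and in
$\hf+\Z$ for odd $M$. Hence the weights are integral for the first summand of
$\g_\la$ and for each $\gl(\Gamma_j)$. For the second summand their coordinates
lie in $\Z$ if $0\in A$, and in $\hf+\Z$ otherwise.
\end{proof}

\begin{corollary}\label{cor:char}
For $\mu,\nu\in\La$, let $\mu^{(j)},\nu^{(j)}$ be their components in the summands
of $\g_\la$. Then
\[
[\Delta(\mu):L(\nu)]=\prod_j\,[\Delta(\mu^{(j)}):L(\nu^{(j)})].
\]
\end{corollary}

After a change of Borel subalgebra by odd reflections, and a shift by a multiple
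of the supertrace in type $A$, the factors on the right are given by the canonical
bases of \cite{Bao,BW,CLW}. This determines the character of every simple highest
weight module of every orthosymplectic Lie superalgebra.

\begin{corollary}\label{cor:soergel}
Let $\g$ and $\g'$ be classical, with the same $\h^*$, $(\cdot,\cdot)$ and $\La$;
the index $0$ may be present for only one of them. If their positive integral
roots agree up to positive scalars, then there is a standard equivalence
$\OO_\La(\g)\to\OO_\La(\g')$.
\end{corollary}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{thm:main} allows us to use the
same ordering for $\g$ and $\g'$, and it applies to general linear summands as
well. So we may assume that every summand has one of the three forms occurring in
$\g_\la$. By Lemma~\ref{lem:levi}, a summand without integral roots may be replaced
by its Cartan subalgebra. The nonzero summands then correspond to the connected
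components of the graph on $\{1,\dots,r\}$ which joins $i$ to $j$ when
$\ep_i-\ep_j$ or $\ep_i+\ep_j$ is integral. By \eqref{eq:integral}, the integral
roots determine each summand, except for the sign $\eta$ in $\osp^\eta(J)$. This
sign is immaterial by Proposition~\ref{prop:dual}.
\end{proof}

\begin{example}
Let $\g=\osp(9|6)$ and
$\la=(2,1,\frac52,\frac13\,|\,2,\frac12,-\frac43)$, with the even coordinates listed
first. Parabolic induction only reaches $\osp(7|4)\oplus\gl(1|1)$. By
Theorem~\ref{thm:main}, the block of $L(\la)$ is equivalent to the integral block of
$\osp(2|4)\oplus\osp(3|2)\oplus\gl(1|1)$ with label
$(2\,|\,2,1)\times(\frac52\,|\,\frac12)\times(\frac13\,|-\frac43)$. For $\g=\osp(3|2)$
and $\la\in\Z^2$, the theorem gives the integral blocks of
$\osp(2|2)\cong\mathfrak{sl}(2|1)$ with labels in $\Z^2$.
\end{example}

\subsection{Necessity of half-integer weights}

Here a \emph{basic} Lie superalgebra means a reductive Lie algebra, $\gl(m|n)$,
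$\osp(M|2n)$, $D(2|1;\zeta)$, $G(3)$ or $F(4)$. Let $W$ be the Weyl group, and let
$P(\mu)$ be the projective cover of $L(\mu)$. For a direct sum of basic Lie
superalgebras we use the following standard facts; see \cite{Br} for the first,
and \cite[Chapters~3, 9 and~13]{Mu} for the others.
\begin{enumerate}[(F1)]
\item $P(\mu)$ has a Verma flag, and $(P(\mu):\Delta(\nu))=[\Delta(\nu):L(\mu)]$.
\item For each simple root $\beta$ of $\g_{\bar0}$, odd reflections lead to a Borel
subalgebra for which $\beta$ or $\beta/2$ is simple. The odd reflection in $\alpha$
changes the label $\mu$ of a simple module to $\mu+\alpha$ if $(\mu,\alpha)=0$, and
fixes it otherwise.
\item If $\alpha$ is a positive isotropic root and $(\mu,\alpha)=0$, then
$[\Delta(\mu):L(\mu-\alpha)]\ne0$.
\item The labels with the same central character as $\nu$ lie in $W\nu$ if no
isotropic root is orthogonal to $\nu$, and in $W(\nu+\C\alpha)$ if $\pm\alpha$ are
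the only such roots.
\end{enumerate}

\begin{theorem}\label{thm:no}
Let $m,n\ge1$ and $\max(m,n)\ge3$. Then $\osp(2m|2n)$ has a block which is not
equivalent, as a $\C$-linear category, to an integral block for any direct sum of
basic Lie superalgebras.
\end{theorem}

The proof uses the dimensions of homomorphism spaces between projective-injective
modules. Brundan and Goodwin \cite{BG} used this invariant to distinguish blocks
of $\gl(m|n)$.

\begin{proof}
Let $\BB$ be the indecomposable block of $\osp(6|2)$ containing the labels
\[
\nu_t=(t,\hf,\hf\,|\,t),\qquad t\in\hf+\Z;
\]
they lie in one block by (F3). By Proposition~\ref{prop:dual}, $\BB$ is also
equivalent to a block of $\osp(2|6)$. Adding generic coordinates and using
Theorem~\ref{thm:main}, we find a block equivalent to $\BB$ for all $m,n$ as in the
statement. Suppose that $\BB$ is equivalent to an integral block $\BB'$.

For any block, ``orbit'' will mean an orbit of the integral Weyl group of the
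underlying $\g_{\bar0}$-modules. This group is $W(D_3)$ for $\BB$, and the whole
Weyl group for $\BB'$. Make the labels of a block into a graph by joining $\mu$ and
$\nu$ if $\Hom(P(\mu),P(\nu))\ne0$. This graph is preserved by equivalences.

\smallskip
\emph{Step 1: projective-injective modules.} Induction and coinduction from
$\g_{\bar0}$ are isomorphic, so $\Ind$ and $\Res$ preserve projectives and
injectives. If $Q$ is projective-injective, then $\Res Q$ is a sum of projective
covers of antidominant simple modules. The Verma multiplicities of the latter are
constant on orbits \cite[4.10, 7.16]{Hu}. The characters of the Verma modules of
$\g$ and $\g_{\bar0}$ with the same label differ by the $W$-invariant factor
$\prod(e^{\alpha/2}+e^{-\alpha/2})$, taken over the positive odd roots. So
$(Q:\Delta(\mu))$ has a constant value $Q_X$ on each orbit $X$. By (F1), for
projective-injective $Q$ and $Q'$,
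\begin{equation}\label{eq:cartan}
\dim\Hom(Q,Q')=\sum_X|X|\,Q_X\,Q'_X .
\end{equation}
If $\Res L(\mu)$ has an antidominant composition factor, then $P(\mu)$ is a summand
of a module induced from a projective-injective one, so it is injective. Every
Verma module has such a factor $L(\mu)$. Hence the labels of a block form a union
of orbits, and each orbit has diameter at most two in the graph. An orbit contains
at most one $\mu$ with $P(\mu)$ injective, since such a $\mu$ is its least element.

\smallskip
\emph{Step 2: growth.} By (F4), the labels of $\BB$ lie on finitely many lines, and
$O(N)$ of them have $W$-invariant norm at most $N$. Each $P(\mu)$ is a summand of a
module induced from an indecomposable projective $\g_{\bar0}$-module, so the norms
of adjacent labels differ by a bounded amount. Thus the graph is infinite, and its
balls grow at most linearly.

It follows that $\BB'$ has a label $\nu$ orthogonal to an isotropic root $\alpha$. No
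isotropic root $\alpha'\ne\pm\alpha$ is orthogonal to both $\nu$ and $\alpha$, since
otherwise the graph would contain the grid $\nu+\Z\alpha+\Z\alpha'$, by (F3).
Applying (F4) to a distant point of $\nu+\Z\alpha$, we see that the labels of $\BB'$
lie in $W(\nu+\C\alpha)$. So almost all orbits in $\BB'$ (that is, all but finitely
many) have the same size $s$. Almost all orbits in $\BB$ have size $12$.

\smallskip
\emph{Step 3: $s=12$.} Let $\mu$ be an antidominant label of large norm in either
block. There is just one pair $\pm\alpha'$ of isotropic roots orthogonal to $\mu$.
The weights $\mu\pm\alpha'$ are still antidominant, and they are orthogonal to no
other isotropic root. Let $\beta$ be a simple root of $\g_{\bar0}$. By (F2), the root
vector of weight $-\beta$ is not locally nilpotent on $L(\mu)$, so it acts
injectively. In both blocks the integral Weyl group is generated by simple
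reflections. Hence a simple $\g_{\bar0}$-submodule of $L(\mu)$ is antidominant, and
$P(\mu)$ is injective. Thus almost every orbit contains exactly one $\mu$ with
$P(\mu)$ injective.

Let $N_d$ be the size of the ball of radius $d$ around a fixed vertex, and let
$N_d^*$ be the number of its vertices with $P(\mu)$ injective. By linear growth,
$N_{d+2}/N_d\to1$ along a subsequence. Orbits have diameter at most two, so along
this subsequence $N_d/N_d^*$ tends to the common size of almost all orbits. This
limit is preserved by the equivalence, so $s=12$.

\smallskip
\emph{Step 4: two special orbits.} The labels of the block of
$(\hf,\hf,\hf\,|\,\frac32)$ form one orbit of size $4$. This follows from (F4),
because roots have even coordinate sum. By Step~1, this block has a
projective-injective module containing each of its Verma modules once. Apply $E$
and project to $\BB$. We get a projective-injective module $Q_+$ whose flag consists
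of the orbits of $\nu_{1/2}$ and $\nu_{3/2}$, with multiplicity one. These orbits have
sizes $4$ and $12$. Starting from $(-\hf,\hf,\hf\,|-\frac32)$, we get $Q_-$ with the
orbits of $\nu_{-1/2}$ and $\nu_{-3/2}$. Thus $\dim\End Q_\pm=16$ and
$\Hom(Q_+,Q_-)=0$. Applying \eqref{eq:cartan} in $\BB'$, we find that at least two
points of $\nu+\C\alpha$ have orbits of size prime to $3$. Call such points
\emph{special}.

\smallskip
\emph{Step 5: the contradiction.} The summands of the superalgebra which do not
contain $\alpha$ contribute a constant factor to the orbit sizes along
$\nu+\C\alpha$. Discard them, and let $s_1$ be the generic orbit size for the
remaining summand. Then $s_1\in\{3,6,12\}$, and there are two special points.

For $D(2|1;\zeta)$ this is impossible because $|W|=8$. For $F(4)$ we have
$s_1\ge|W\alpha|=16$. For $G(3)$ a special point has zero $G_2$-component, and the
line has at most one such point.

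For $\gl$ and $\osp$ write $\alpha=\ep_a-\ep_b$, and parametrize the line by
$t=(\mu,\ep_a)=(\mu,\ep_b)$. The other coordinates $(\mu,\ep_i)$ are constant. Let
$c_t$ be the number of them which equal $t$ for $\gl$, or $\pm t$ for $\osp$. By
Step~2, their indices all have the same parity. So the orbit at $t$ has size
$s_1/(c_t+1)$, provided that $t\ne0$ in the orthosymplectic case. If such a point is
special, then $3$ divides $c_t+1$.

For $\gl$ there are two such values of $t$. If they are taken by coordinates of
opposite parities, then $9$ divides $s_1$. If the parities agree, then
$s_1\ge5!/(2!\,2!)=30$. For $\osp$ there is at least one special $t\ne0$. So at a
generic point of the line, one factor of $W$ acts on at least three nonzero
coordinates, one of which differs from the others even up to sign. If this factor
has type $B$ or $C$, it contributes at least $3\cdot8$ to $s_1$. If it has type $D$,
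it contributes at least $3\cdot4$, and the symplectic factor contributes at least
$2$. Thus $s_1\ge24$. Every case contradicts $s_1\in\{3,6,12\}$.
\end{proof}

\begin{remark}
All blocks of $\osp(2m|2n)$ are equivalent to integral ones when $mn=0$, by
\cite{So}, and when $m=n=1$, by \cite{CMW}. For $\osp(4|2)$, $\osp(2|4)$ and
$\osp(4|4)$, Theorem~\ref{thm:main} applies, but we have not decided whether the
half-integer blocks are equivalent to integral ones.
\end{remark}

\end{document}
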